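# A Lefschetz theorem for the semi-simplicity of quantum cohomology

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This note determines how far the quantum cohomology algebra of a complete intersection is from being semi-simple. The ambient space may be any projective manifold, and the complete intersection need not be Fano.

Let $Y$ be a connected projective manifold of dimension $n+r$, with $n\ge 3$ and $r\ge1$. Let $L_1,\dots,L_r$ be ample line bundles on $Y$; we use the same letters for their first Chern classes. Put $H=H^{\rm even}(Y)$, and let $\tau$ be the general element of $H$, whose coordinates we treat as formal variables. For a curve class $\beta$ write $Q^\beta=\prod_i Q_i^{L_i\cdot\beta}$. The quantum multiplication on $A=H\otimes\mathbb C[[Q,\tau]]$ is given by

$$(a\star b,c)=\sum_\beta\sum_{l\ge0}\frac{Q^\beta}{l!}\,\langle a,b,c,\tau,\dots,\tau\rangle_{0,\,l+3,\,\beta}.$$

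By the divisor axiom $\beta$ enters through $Q^\beta e^{\tau\cdot\beta}$, so these Novikov variables lose no information. Over the fraction field of $\mathbb C[[Q,\tau]]$, the algebra $A$ becomes a product of Artinian local rings, which we call the *local factors* of $Y$. We call $Y$ *semi-simple* if they are all fields. Equivalently, multiplication by the Euler field generically has simple eigenvalues [D].

Now let $j:X\to Y$ be the zero locus of a transverse section $(s_1,\dots,s_r)$ of $\bigoplus L_i$. Then

$$H^*(X)=j^*H^*(Y)\oplus V,\qquad V=\ker j_*\subset H^n(X),$$

and $V$ is the vanishing cohomology. Denote by $\bullet_w$ the quantum multiplication of $X$ at a point $w$, with variables $q_i$ in place of $Q_i$. It preserves $H_{amb}=j^*H$ when $w\in H_{amb}$. Let $F$ be the fraction field of $\mathcal O=\mathbb C[[q,\tau]]$. The *generic ambient algebra* of $X$ is $H_{amb}\otimes F$ with the product $\bullet_{j^*\tau}$. For odd $n$ this is the whole even quantum cohomology of $X$ at a generic point.

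Our starting point is the following conjecture, in its strong and weak forms ([T], [TX]).

**CONJECTURE (Tian).** *Fano manifolds are semi-simple. The generic ambient algebra of a Fano complete intersection in projective space is semi-simple.*

The strong form is false, because a semi-simple manifold has $h^{p,q}=0$ for $p\ne q$ ([BM], [HMT]). It holds for toric manifolds [I1] and for all flag varieties $G/P$ [LLYZ]. Tian and Xu [TX] asserted the weak form in a range of low degrees; we return to this below.

Complete intersections in projective space were later studied by Hu ([H1], [H2]). Their non-semi-simple part became important when Katzarkov, Kontsevich, Pantev and Yu [KKPY] used local factors, or *atoms*, to obstruct rationality. In other ambient spaces there are algorithms that treat one variety at a time ([AC], [BGKM]), and results on hyperplane sections of particular homogeneous spaces ([BG], [BBP]). We prove one statement that covers all ambient spaces.

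**THEOREM 1.** *The generic ambient algebra of $X$ has a canonical decomposition $R\times B_1\times\dots\times B_s$ with the following properties.*

*(a) Each $B_i$ is obtained from a local factor of $Y$ by an extension of its coefficient field.*

*(b) The algebra $R$ is either zero or local with residue field $F$.*

*(c) The $B_i$ and the maximal ideal of $R$ annihilate $V$.*

Thus passing from $Y$ to $X$ creates at most one new factor, and this factor carries all the vanishing cohomology. Put $m=\dim_FR$.

**COROLLARY 1.** *Let $Y$ be semi-simple, for instance a flag variety or a toric manifold. Then all local factors of the generic ambient algebra of $X$ other than $R$ are fields, and this algebra is semi-simple if and only if $m\le1$.*

*If $m\le 1$ and the $L_i$ are very ample, then $X$ is semi-simple. If $m\ge2$, then $X$ is not semi-simple, except possibly when $V$ is nonzero and of pure type $(n/2,n/2)$.*

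Theorem 1 comes from a closed formula for the big ambient algebra. Put

$$B=A[[q]]/(Q_1-q_1L_1,\dots,Q_r-q_rL_r),\qquad x=L_1\star\dots\star L_r.$$

**THEOREM 2.** *There are a formal change of variables $\sigma(\tau,q)\equiv\tau \bmod (q)$ and an isomorphism of $\mathcal O$-algebras*

$$B/\mathrm{Ann}(x)\;\cong\;(H_{amb}\otimes\mathcal O,\ \bullet_{j^*\sigma}).$$

*Under this isomorphism the elements of $H^{>0}\subset B$ act by zero on $V$.*

Geometrically, $\mathrm{Spec}\,B$ is a chart of the total transform of the spectral cover $\mathrm{Spec}\,A$ under the blow-ups of the loci $Q_i=L_i=0$. The strict transform gives the $B_i$, and the exceptional locus $x=0$ gives $R$.

The number $m$ can be read off from a Newton polygon. Suppose that $L_i=d_iL$ for an ample line bundle $L$, and put $d=\sum d_i$. Then $\star$ depends on $Q$ only through $T=\prod Q_i^{d_i}$. The eigenvalues of $L\star$ are Puiseux series in $T$, whose coefficients are algebraic over $\mathbb C[[\tau]]$. Let $v_1,v_2,\ldots\in(0,\infty]$ be their orders in $T$, listed with multiplicity.

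**THEOREM 3.** *If $L_i=d_iL$ for all $i$, then*

$$m=\sum_i\min(1,dv_i)\;-\sum_{n<2k\le n+2r}b_{2k}(Y).$$

*Suppose also that $c_1(Y)=\rho L$ with $\rho$ an integer and $\rho>d$. Then $m\ge d-r$, and $m\ge d-r+2$ if $n+2r>2\rho$.*

*If moreover $\det(L\star)\neq0$ at $\tau=0$, then the first sum equals $d\dim H/\rho$. In that case a linear section has $m=0$ if $n+2r<2\rho$, and $m=1$ if $n+2r=2\rho$.*

For a Fano complete intersection in projective space we get $m=\sum(d_i-1)$. So the weak form of the conjecture holds only for linear spaces and quadrics, and Theorem 1 of [TX] is incorrect in the other cases. In the notation of that paper, for $e>3$, the linear term on which its proof rests is a multiple of $c_1-l_0^2$. The conic invariant $c_1$ must therefore be $l_0^2$, whereas the value used there is $\frac12l_0^2$.

The formula also produces semi-simple manifolds. The case of hyperplane sections in the next statement is treated in [BG].

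**COROLLARY 2.** *Let $X$ be a smooth linear section, of dimension at least $3$, of one of the following: $Gr(2,2k+1)$ in codimension at most $4$, $Gr(3,7)$ in codimension at most $2$, or $Gr(3,8)$ in codimension $1$. Then $X$ is semi-simple.*

One question is left open. For even $n$ we do not determine how $R\oplus V$ splits when $w$ leaves $H_{amb}$. It does split for intersections of two quadrics [H2], so the exception in Corollary 1 is needed.

Our motivation is Kuznetsov's theorem [K], by which a hyperplane section inherits part of a Lefschetz decomposition of the derived category and acquires one new component. Theorem 1 is a quantum counterpart that needs no such decomposition.

The main input is the quantum Lefschetz theorem of Coates and Givental [CG]. Its interpretation as a Laplace transform of $D$-modules is well known (cf. [I1], [IMM]), and our substitution $Q_i=q_iL_i$ is the classical limit of that transform. For small quantum cohomology in the toric nef case, a presentation by an annihilator was found by Mann and Mignon [MM]. The monodromy argument in Corollary 1 is of the kind used in [H1] and [BBP]. The other tools are the lemmas in sections 1 and 2.

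All varieties are complex, and all cohomology has complex coefficients.

## 1. Two algebraic lemmas

Since the $L_i$ are ample, $Q^\beta$ is divisible by $Q_1\cdots Q_r$ for every effective $\beta\ne0$. Hence $\star$ reduces to the cup product modulo any single $Q_i$. Note also that $A$ and $B$ are complete Noetherian local rings.

**LEMMA 1.** *(a) $B$ is generated by $H$ as an $\mathcal O$-module.*

*(b) There is a homomorphism of $\mathcal O$-algebras $B\to\mathcal O$ that kills $H^{>0}$. Its kernel $\mathfrak r$ is the radical of $(x)$.*

*(c) Let $\mathfrak q$ be a minimal prime of $B$ with $x\notin\mathfrak q$, and let $\mathfrak p$ be its preimage in $A$. Then $A_{\mathfrak p}$ is a local factor of $Y$, and $B_{\mathfrak q}\cong A_{\mathfrak p}\otimes_{k}k'$ for a coefficient field $k$ of $A_{\mathfrak p}$ and an extension $k'$ of $k$.*

*Proof.* We have $B/(q,\tau)=A/(Q,\tau)=H$. So (a) follows from Nakayama's lemma for complete rings ([M], Theorem 8.4).

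The map $A\to A/(Q)=H[[\tau]]\to\mathbb C[[\tau]]$ extends to $A[[q]]\to\mathcal O$ and kills $Q_i-q_iL_i$. By (a), the kernel $\mathfrak r$ of the induced map on $B$ is generated by $H^{>0}$. It is a prime containing $x$. Conversely, a prime containing $x$ contains some $L_i$, hence $Q_i=q_iL_i$. It then contains $H^{>0}$, whose elements are nilpotent modulo $Q_i$. This proves (b).

For (c), put $C=A[q]/(Q_i-q_iL_i)_i$. Then $C[1/x]=A[1/x]$, and $B$ is the completion of $C$ at a maximal ideal. The ring $C$ is of finite type over a complete local ring, so it is excellent ([EGA], 7.8.3). Therefore $C\to B$ is flat with regular fibres, and so is $A_{\mathfrak p}\to B_{\mathfrak q}$.

By flatness $\mathfrak p$ is minimal. As $A$ is finite and free over $\mathbb C[[Q,\tau]]$, it follows that $A_{\mathfrak p}$ is a local factor. The fibre $B_{\mathfrak q}/\mathfrak pB_{\mathfrak q}$ is regular, local and Artinian, hence a field. So $\mathfrak p$ generates the maximal ideal of $B_{\mathfrak q}$, and the two rings have the same length.

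Choose a coefficient field $k\subset A_{\mathfrak p}$ and a maximal subfield $k'\subset B_{\mathfrak q}$ containing it. In characteristic zero $k'$ is a coefficient field. The map $A_{\mathfrak p}\otimes_kk'\to B_{\mathfrak q}$ is onto, and it is bijective by comparison of lengths. ∎

**LEMMA 2.** *Suppose that $L_i=d_iL$ for all $i$. Then $B_{\mathfrak r}$ has length $\ell=\sum_i\min(1,dv_i)$.*

*Suppose also that $c_1(Y)=\rho L$ with $\rho$ an integer and $\rho>d$, and put $N_k=\sum_{l\equiv k \bmod\rho}b_{2l}(Y)$. Then for every $k$,*

$$\ell\ge N_k+N_{k+1}+\dots+N_{k+d-1}.$$

*If $\det(L\star)\ne0$ at $\tau=0$, then equality holds and all the $N_k$ equal $\dim H/\rho$.*

*Proof.* Let $P=\mathcal O[[T]]$, and give $H\otimes P$ the product $\star$. Eliminating the $Q_i$, we find

$$B=(H\otimes P)/(f),\qquad f=T-\kappa L^{\star d},\qquad \kappa=\prod_i(d_iq_i)^{d_i}.$$

The preimage of $\mathfrak r$ is the only prime of $H\otimes P$ over $(T)\subset P$, and both primes have residue field $F$. Hence $\ell$ is the length of the cokernel of $f$ over the discrete valuation ring $P_{(T)}$. If $\lambda_i$ are the eigenvalues of $L\star$, then

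$$\ell=\mathrm{ord}_T\det(f\star)=\sum_i\mathrm{ord}_T(T-\kappa\lambda_i^d).$$

The element $\kappa$ is transcendental over $\mathbb C[[\tau]]$, so the leading terms of $T$ and $\kappa\lambda_i^d$ cannot cancel. This gives the first assertion.

We also have $\ell=\dim_F\Lambda/f\Lambda$, where $\Lambda=H\otimes F[[T]]$. For $a\in H^{2l}(Y)$ give $T^ia$ the weight $\rho i+l$, and let $\Lambda_k$ consist of the series whose terms have weight at least $k$. For large $k$ we have $\dim\Lambda_k/\Lambda_{k+1}=N_k$.

The product does not depend on the $H^0$-component of $\tau$. So the dimension axiom gives $L\star\Lambda_k\subset\Lambda_{k+1}$, and therefore $f\Lambda_k\subset\Lambda_{k+d}$. The cokernel of

$$f:\Lambda/\Lambda_k\longrightarrow\Lambda/\Lambda_{k+d}\tag{1}$$

is a quotient of $\Lambda/f\Lambda$. This proves the inequality for large $k$, and for all $k$ by periodicity.

On the associated graded module, $L\star$ acts as quantum multiplication with $\tau$ replaced by its $H^2$-component. Under the last hypothesis this operator is injective. Then $N_k\le N_{k+1}$ for all $k$, so the $N_k$ are equal and the operator is bijective in large weights. Since $d<\rho$, the graded map of $f$ is $-\kappa$ times its $d$-th power. For large $k$ it follows that (1) is injective and that $f\Lambda_k=\Lambda_{k+d}$. Hence equality holds. ∎

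## 2. A geometric lemma

We first recall some topology ([L], section 7.1). The map $j^*$ is bijective in degrees $<n$. By the hard Lefschetz theorem on $X$, it is onto in degrees $>n$. By duality, $j_*$ is injective in all degrees other than $n$.

The composite $j_*j^*$ is the cup product with $e=L_1\cdots L_r$. It maps $H^n(Y)$ bijectively to $H^{n+2r}(Y)$, by the theorem of Bloch and Gieseker. This gives the decomposition of $H^*(X)$ stated in the introduction, and shows that

$$K:=\{a\in H:\ e\cup a=0\}=\ker(j^*|_H).$$

Moreover $j^*a\cup v=0$ for $a\in H^{>0}$ and $v\in V$, because this class has degree $>n$ and is killed by $j_*$.

Let $M=\overline M_{0,l+3}(Y,\beta)$, and let $\mathcal E_i$ be the vector bundle on $M$ whose fibre at a stable map $h:C\to Y$ is $H^0(C,h^*L_i)$. Let $\mathcal E_i'$ be the kernel of the surjection $\mathcal E_i\to ev_1^*L_i$. Put $\mathcal E=\bigoplus\mathcal E_i$ and $\mathcal E'=\bigoplus\mathcal E'_i$. The $s_i$ induce a section $\tilde s$ of $\mathcal E$, whose zero locus is the space of stable maps to $X$. The virtual class of that space is $e(\mathcal E,\tilde s)\cap[M]^{vir}$, where $e(\mathcal E,\tilde s)$ is the Euler class with support in the zero locus [KKP].

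Let $\sigma\in H\otimes\mathcal O$ have no constant term. The *twisted product* on $H\otimes\mathcal O$ is

$$a*b=\sum_{\beta,\,l}\frac{q^\beta}{l!}\,ev_{1*}\Big(ev_2^*b\cdot ev_3^*a\cdot\prod_{i>3}ev_i^*\sigma\cdot e(\mathcal E')\cap[M]^{vir}\Big).$$

It is commutative and associative with unit $1$, and it satisfies $j^*(a*b)=j^*a\bullet_{j^*\sigma}j^*b$ ([I2], section 2). We write $a_0$ for the $H^0$-component of a class $a$.

**LEMMA 3.** *For every $a\in H\otimes\mathcal O$ there is a class $\zeta(a)\in H\otimes\mathcal O$ such that*

$$a*b=\zeta(a)\cup b\quad(b\in K),\qquad\qquad j^*a\bullet_{j^*\sigma}v=\zeta(a)_0\,v\quad(v\in V).$$

*Proof.* The class $[M]^{vir}$ is a rational combination of images of fundamental classes of connected projective manifolds $Z\to M$. Pull everything back to one such $Z$, and let $\gamma\in H^{\rm even}(Z)$. By linearity it suffices to find $\zeta\in H$ such that, for all $b\in K$ and $v\in V$,

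$$ev_{1*}\big(ev_2^*b\cdot\gamma\cdot e(\mathcal E')\cap[Z]\big)=\zeta\cup b,\qquad ev_{1*}\big(ev_2^*v\cdot\gamma\cdot e(\mathcal E,\tilde s)\cap[Z]\big)=j^*\zeta\cup v.\tag{2}$$

We may replace $Z$ by any smooth blow-up.

Let $X_i=\{s_i=0\}$, and let $u_i\in H^2_{X_i}(Y)$ be the class defined by $s_i$. Then $u=u_1\cdots u_r$ is the Thom class of $X$. Put

$$\Delta=\{ev_1=ev_2\}\subset Z,\qquad Z_1=ev_1^{-1}X,\qquad Z_{12}=Z_1\cap ev_2^{-1}X.$$

Note that $\Delta\cap Z_1\subset Z_{12}$. On $Z_1$ the section $\tilde s$ takes values in $\mathcal E'$, and

$$e(\mathcal E,\tilde s)\cap[Z]=e(\mathcal E'|_{Z_1},\tilde s)\cap(ev_1^*u\cap[Z]).\tag{3}$$

If $\Delta=Z$, then (2) holds with $\zeta=ev_{1*}(\gamma\, e(\mathcal E')\cap[Z])$, by (3) and the projection formula. Assume now that $\Delta\ne Z$.

Outside $\Delta$ the evaluation map $\mathcal E_i'\to ev_2^*L_i$ is onto. Indeed, the chain of components joining the first two marked points $p_1,p_2$ then contains a component on which $L_i$ has positive degree. On it, choose a section that vanishes at the point leading to $p_1$ and not at the point leading to $p_2$. Extend it by zero towards $p_1$. Since $L_i$ has non-negative degree on every component of the tree $C$, the section extends to the rest of $C$ with a nonzero value at $p_2$.

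After blowing up $Z$, the image of this map is $ev_2^*L_i(-D_i)$ for an effective divisor $D_i$ supported in $\Delta$, and its kernel is a subbundle $\mathcal E_i''$. Put $\mathcal E''=\bigoplus\mathcal E_i''$ and

$$\delta=\prod_i(ev_2^*L_i-[D_i])-\prod_iev_2^*L_i.$$

Each term in the expansion of $\delta$ contains some $[D_i]$, so $\delta$ is naturally a class with support in $\Delta$. We have

$$e(\mathcal E')=e(\mathcal E'')\,(ev_2^*e+\delta).\tag{4}$$

On $Z_1$, the image of $\tilde s$ in $ev_2^*L_i(-D_i)$ becomes $ev_2^*s_i$ after multiplication by the equation of $D_i$. So its Euler class with support in $Z_1\cap ev_2^{-1}X_i$ is $ev_2^*u_i-[D_i]$. Multiplying over $i$, we obtain in $H^*_{Z_{12}}(Z_1)$

$$e(\mathcal E'|_{Z_1},\tilde s)=e(\mathcal E'')\,(ev_2^*u+\delta).\tag{5}$$

Now insert (3), (4) and (5) into the left sides of (2). The term $ev_2^*e$ contributes nothing, because $e\cup b=0$. The term $ev_2^*u$ contributes nothing, because $v\cdot u\in H^*_X(Y)$ maps to $j_*v=0$ in $H^*(Y)$. On the support of $\delta$ we have $ev_1=ev_2$. The projection formula then gives both identities, with $\zeta=ev_{1*}(\gamma\,e(\mathcal E'')\,\delta\cap[Z])$. ∎

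## 3. The computations

Let $S\in\mathrm{End}(H)[z^{-1}][[Q,\tau]]$ be Givental's operator for $Y$:

$$S(a)=a+\sum_{(\beta,l)\neq(0,0)}\frac{Q^\beta}{l!}\,ev_{1*}\Big(\frac{ev_2^*a\cdot\prod_{i>2}ev_i^*\tau}{z-\psi_1}\cap[\overline M_{0,l+2}(Y,\beta)]^{vir}\Big).$$

It is invertible, and $S\equiv e^{\tau/z}\bmod(Q_1\cdots Q_r)$. For $b\in H$ let $\partial_b$ be the derivative with respect to $\tau$ in the direction $b$. Put $\theta_i=zQ_i\partial_{Q_i}+L_i\cup$. The topological recursion relation and the divisor axiom give

$$z\partial_b(Sy)=S(z\partial_by+b\star y),\qquad\theta_i(Sy)=S(zQ_i\partial_{Q_i}y+L_i\star y).\tag{6}$$

Define $S'(\sigma)$ by the same formula, with $(q,\sigma)$ in place of $(Q,\tau)$ and with the factor $e(\mathcal E')$ inserted. It satisfies the same equations for the twisted product. Also $j^*S'(\sigma)=S_X(j^*\sigma)j^*$, where $S_X$ is the operator of $X$ ([I2], section 2). We use the symbol $\theta_i$ in the variables $q$ as well.

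Consider the hypergeometric modification

$$\Gamma\Big(\sum_{k\in\mathbb N^r}Q^kf_k\Big)=\sum_{k\in\mathbb N^r}q^k\prod_{i=1}^r\prod_{l=1}^{k_i}(L_i+lz)\cup f_k.$$

The theorem of Coates and Givental ([CG], Theorem 2) says that $z\,\Gamma(S1)$ lies on the twisted Lagrangian cone. Explicitly, there are $\sigma\in H\otimes\mathcal O$ and $p\in H[z][[q,\tau]]$, with $\sigma\equiv\tau$ and $p\equiv1$ modulo $(q)$, such that

$$\Gamma(S1)=S'(\sigma)\,p.\tag{7}$$

In [CG] the Euler class carries an equivariant parameter. Both $\Gamma(S1)$ and $S'$ are coefficientwise polynomial in it. The same then holds for $\sigma$ and $p$, which (7) determines recursively in powers of $q$. So we may set the parameter equal to zero.

From now on $\sigma$ is the series in (7), and $A'=(H\otimes\mathcal O,*)$ is the twisted algebra at $\sigma$. Put $\xi_b=\partial_b\sigma$ for $b\in H$, and

$$\mathcal M=S\cdot H[z][[Q,\tau]],\qquad\mathcal M'=S'(\sigma)\cdot H[z][[q,\tau]].$$

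Both modules are stable under $z\partial_b$ and $\theta_i$. On $\mathcal M/z\mathcal M=A$ these operators act as multiplication by $b$ and by $L_i$. On $\mathcal M'/z\mathcal M'=A'$, by the chain rule, they act as multiplication by $\xi_b$ and by $\eta_i=L_i+q_i\partial_{q_i}\sigma$.

**LEMMA 4.** *We have $\Gamma(\mathcal M)\subset\mathcal M'$. There is an isomorphism of $\mathcal O$-algebras $\varphi:B\to A'$ with $\varphi(b)=\xi_b$ for $b\in H$, and $\varphi(L_i)=\eta_i$.*

*Proof.* The map $\Gamma$ is $\mathbb C[z][[\tau]]$-linear and commutes with $\partial_b$ and $\theta_i$. It also satisfies

$$\Gamma\circ Q_i=\theta_i\circ q_i\circ\Gamma.\tag{8}$$

For $b\in H$, equations (6) and (7) give $\Gamma(Sb)=z\partial_b\Gamma(S1)\in\mathcal M'$. By (8), $\Gamma(Q^kSb)\in q^k\mathcal M'$. Summing over $k$, we get $\Gamma(\mathcal M)\subset\mathcal M'$.

Reducing modulo $z$, we obtain a continuous $\mathbb C[[\tau]]$-linear map $\Phi:A\to A'$. For $b\in H$ and $y\in A$ it satisfies

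$$\Phi(b\star y)=\xi_b*\Phi(y),\qquad\Phi(L_i\star y)=\eta_i*\Phi(y),\qquad\Phi(Q_iy)=q_i\eta_i*\Phi(y).$$

The element $\Phi(1)=p|_{z=0}$ is a unit. Put $\varphi=\Phi(1)^{-1}*\Phi$. The elements $y'$ such that $\varphi(y'\star y)=\varphi(y')*\varphi(y)$ for all $y$ form a closed $\mathbb C[[\tau]]$-subalgebra of $A$. This subalgebra contains $H$ and the $Q_i$, so $\varphi$ is a ring homomorphism.

We have $\varphi(b)=\xi_b$, $\varphi(L_i)=\eta_i$ and $\varphi(Q_i)=q_i\varphi(L_i)$. Hence $\varphi$ induces a homomorphism of $\mathcal O$-algebras $B\to A'$. By Lemma 1(a), a basis of $H$ generates $B$. Its image is a basis of $A'$, because $\xi_b\equiv b\bmod(q)$. So the map is bijective. ∎

**LEMMA 5.** *The isomorphism $\varphi$ maps $\mathrm{Ann}(x)$ onto $K\otimes\mathcal O$.*

*Proof.* Let $a\in K$ and write $Sa=e^{\tau/z}a+\sum Q^kf_k$, where every $k_i\ge1$. Since $e\cup a=0$,

$$\theta_1\cdots\theta_r\,Sa=\sum Q^k\prod_i(L_i+k_iz)\,f_k=Q_1\cdots Q_r\,g$$

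for some series $g$. The left side lies in $\mathcal M$. Thus $S^{-1}g$ has no negative powers of $z$, that is, $g\in\mathcal M$. The definition of $\Gamma$ now gives

$$e^{\tau/z}a=\Gamma(Sa)-q_1\cdots q_r\,\Gamma(g)\in\mathcal M'.$$

Write $e^{\tau/z}a=S'(\sigma)y_a$, so that $y_a\equiv a\bmod(q)$. Applying $j^*$, we get $j^*y_a=0$. Hence $y_a|_{z=0}$ lies in $K\otimes\mathcal O$, and these elements generate $K\otimes\mathcal O$ as $a$ runs over $K$.

The operator $\theta_1\cdots\theta_r$ kills $e^{\tau/z}a$, and modulo $z$ it is multiplication by $\varphi(x)$. So $\varphi(x)$ annihilates $K\otimes\mathcal O$. On the other hand, multiplication by $\varphi(x)$ reduces to $e\,\cup$ modulo $(q)$, so its kernel has rank at most $\dim K$. As $K\otimes\mathcal O$ is a direct summand of the free module $A'$, it is the whole kernel. ∎

We can now prove the results of the introduction.

*Proof of Theorem 2.* The restriction $j^*$ maps the algebra $A'$ onto $(H_{amb}\otimes\mathcal O,\bullet_{j^*\sigma})$, with kernel $K\otimes\mathcal O$. Lemmas 4 and 5 give the isomorphism.

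Suppose that $V\neq0$. By Lemma 3, $B$ acts on $V\otimes\mathcal O$ through the character $\chi(y)=\zeta(\varphi(y))_0$. The point class of $Y$ lies in $K$, so Lemmas 3 and 5 give

$$\chi(x)[pt]=\varphi(x)*[pt]=0.$$

Hence $\ker\chi$ is a prime containing $x$. By Lemma 1(b) it contains $H^{>0}$. ∎

*Proof of Theorem 1.* The substitution $\tau\mapsto\sigma(\tau,q)$ is an automorphism of $\mathcal O$. By Theorem 2 it identifies the generic ambient algebra with $(B/\mathrm{Ann}(x))\otimes F$.

Since $B$ is finite and free over $\mathcal O$, the algebra $B\otimes F$ is the product of the rings $B_{\mathfrak q}$ over the minimal primes $\mathfrak q$. By Lemma 1(b), exactly one of these primes contains $x$, namely $\mathfrak r$, and its residue field is $F$.

In the other factors $B_1,\dots,B_s$ the element $x$ is invertible. So they are unchanged on dividing by $\mathrm{Ann}(x)$, and Lemma 1(c) gives (a). Put $R=B_{\mathfrak r}/\mathrm{Ann}(x)$. Then (b) is clear, and (c) holds because $\mathfrak r$ annihilates $V$. ∎

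*Proof of Theorem 3.* By Lemma 5 and the preceding proof, $m=\ell-\dim K$. Let $J$ be the set of the $r$ integers $k$ with $n<2k\le n+2r$. The cup product with $L^r$ is injective on $H^{2k}(Y)$ for $2k\le n$, and maps it onto $H^{2k+2r}(Y)$ for $2k\ge n$. Hence $\dim K=\sum_{k\in J}b_{2k}$, and Lemma 2 gives the formula for $m$.

Let $c_1(Y)=\rho L$ with $\rho>d$. Enlarge $J$ to a set $J'$ of $d$ consecutive integers. By Lemma 2,

$$m\ge\sum_{k\in J'\setminus J}N_k+\sum_{k\in J}(N_k-b_{2k}).$$

If $\det(L\star)\ne0$ at $\tau=0$, this is an equality and $\ell=d\dim H/\rho$.

The index of a Fano manifold is at most its dimension plus one, so every $N_k\ge1$. Thus the first sum is at least $d-r$. In the second sum, the extreme elements of $J$ are $k_-=\lfloor n/2\rfloor+1$ and $k_+=\lfloor n/2\rfloor+r$. We have $k_+-\rho\ge0$ exactly when $n+2r\ge2\rho$, and $k_-+\rho\le n+r$ exactly when $n+2r>2\rho$.

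So the second sum is $0$ if $n+2r<2\rho$. It is $b_0=1$ if $n+2r=2\rho$, and it is at least $2$ if $n+2r>2\rho$. The remaining assertions follow. ∎

*Proof of Corollary 1.* The first two assertions follow from Theorem 1. If $n$ is odd or $V=0$, then $H^{\rm even}(X)=H_{amb}$ and nothing more is needed. So let $n$ be even and $V\ne0$. Then $m\geq 1$ by Theorem 1(c). If $V$ is not of pure type $(n/2,n/2)$, then $X$ is not semi-simple by [HMT].

It remains to treat $m=1$ with the $L_i$ very ample. At the generic ambient point, the even quantum cohomology of $X$ is the product of the fields $B_i$ and of an algebra $F\cdot1_R\oplus(V\otimes F)$. By deformation invariance we may take $X$ to be a member of a Lefschetz pencil on a smooth complete intersection of dimension $n+1$. The monodromy acts by algebra automorphisms. It fixes $1_R$, and it acts on $V$ non-trivially and absolutely irreducibly ([De], 5.5).

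Hence the nilradical is either $0$ or $V\otimes F$. The second case is impossible: $V$ is orthogonal to $1_R$, while $(v\bullet v',1_R)=(v,v')$, so $V\otimes F$ is not closed under the product. The discriminant of the quantum cohomology of $X$ is therefore nonzero on $H_{amb}$, and $X$ is semi-simple. ∎

*Proof of Corollary 2.* The small quantum cohomology of $Gr(a,N)$ is semi-simple. The eigenvalues of the Plücker class are the sums of $a$ distinct $N$-th roots of $(-1)^{a-1}T$ [ST]. Such a sum is nonzero if $a=2$ and $N$ is odd, or if $a=3$ and $3\nmid N$.

Here $\rho=N$ and $n+2r=a(N-a)+r$. In the listed cases $r<N$ and $n+2r\le2N$. So $m\le1$ by Theorem 3, and Corollary 1 applies. ∎
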